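\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\SB}{O(\log N+(\log r)\cdot\log(1/\epsilon)+(\log r)\cdot\log\log r)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Approximating Random Walks in Small Space\\ via Harnack's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murtagh, Reingold, Sidford, and Vadhan showed that the normalized Laplacian of the $r$-step random walk on an undirected multigraph can be spectrally approximated by a deterministic algorithm in nearly logarithmic space. We give a short, self-contained proof of their theorem, with the same space bound, for every $r$ and every degree sequence.

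The analysis rests on one observation. When the averaging steps of a walk are replaced by expander steps, the old and new quadratic forms of the Laplacian are two values of a polynomial whose real part is nonnegative on the unit disc. Harnack's inequality then bounds their ratio, regardless of the length of the walk. The proof needs no theory of approximation for directed graphs, no distinction between even and odd $r$, and no constant-degree expanders.
\end{abstract}

\section{Introduction}
\label{sect:intro}

With access to random bits, a machine can follow a long random walk on a graph while remembering little more than its current vertex. Reingold \cite{Rei08} showed that the random bits are not needed if one only wants to know which vertices of an undirected graph the walk can reach. Murtagh, Reingold, Sidford, and Vadhan \cite{MRSV19} took up the finer question of what the walk does after a prescribed number of steps, as measured for example by conductance.

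\begin{definition}
Let $X_0,X_1,\ldots$ be the random walk on an undirected multigraph $G$, where $X_0$ is chosen with probability proportional to degree. The \emph{$r$-step conductance} of a nonempty vertex set $S$ is
\[
\Phi_r(S)=\Pr[X_r\notin S\mid X_0\in S].
\]
\end{definition}

\begin{theorem}[\cite{MRSV19}]
\label{thm:conductance}
Given an undirected multigraph $G$ of bit length $N$, a nonempty vertex set $S$, an integer $r\geq 1$, and $\epsilon>0$, one can deterministically compute $\Phi_r(S)$ up to a factor of $1\pm\epsilon$ in space $\SB$.
\end{theorem}

This is a consequence of their main theorem, which approximates the whole Laplacian of the walk.

\begin{definition}
Let $G$ have adjacency matrix $A$ and diagonal degree matrix $D$, and put $M=D^{-1/2}AD^{-1/2}$. We call $I-M$ the \emph{normalized Laplacian} of $G$, and $I-M^r$ the normalized Laplacian of its $r$-step walk.
\end{definition}

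\begin{theorem}[Main result, \cite{MRSV19}]
\label{thm:main}
Given an undirected multigraph $G$ of bit length $N$, an integer $r\geq 0$, and $\epsilon>0$, one can deterministically construct, in space $\SB$, an undirected multigraph $\tilde G$ on the same $n$ vertices whose normalized Laplacian $\tilde L$ satisfies
\[
(1-\epsilon)\cdot x^T(I-M^r)x\;\leq\; x^T\tilde Lx\;\leq\;(1+\epsilon)\cdot x^T(I-M^r)x
\qquad\text{for all }x\in\R^n.
\]
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. As in \cite{MRSV19}, the algorithm is a form of the generator of Impagliazzo, Nisan, and Wigderson (INW) \cite{INW94}, or of the derandomized square of Rozenman and Vadhan \cite{RV05}. There are three obstacles, and we treat each of them differently.

\begin{enumerate}
\item \emph{The error must be multiplicative and must not grow linearly with $r$.} The original proof uses a squaring lemma based on \cite{CCLPT15}, a lemma for adding one step based on directed spectral approximation \cite{CKPPRSV17}, and a lemma comparing powers. All three assume positive semidefiniteness, which calls for an auxiliary graph and a separate step for odd $r$. We use a single lemma. Write an expander as $P+\lambda\Delta$, where $P$ is the averaging projection that it imitates. Then $P+z\Delta$ has norm at most $1$ for every \emph{complex} $z$ with $|z|\leq 1$, and so does any product $W(z)$ of such factors and other matrices of norm at most $1$. Hence $\mathrm{Re}\,x^T(I-W(z))x$ is a nonnegative harmonic function on the unit disc. By Harnack's inequality, its values at $0$ and $\lambda$ agree up to a factor of $1\pm O(\lambda)$.

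\item \emph{The length $r$ need not be a power of $2$.} Our lemma does not require the steps of the walk to be equal, symmetric, or commuting. So we pad the walk with steps that do nothing.

\item \emph{The graph need not be regular.} The original proof places an expander on the edges at each vertex, and for this it constructs expanders of every size. We walk on half-edges instead, and specify a step by an integer offset that is reduced modulo the current degree. The expanders then act on offsets and do not depend on the structure of $G$. They may have polylogarithmic degree, so an elementary Cayley graph is enough.
\end{enumerate}

Several later papers give other analyses of such recursions. Ahmadinejad et al.\ \cite{AKMPSV20} introduced unit-circle approximation, which also uses complex scalars and is preserved under powers. They used it to estimate walks on Eulerian digraphs to high precision, and Hoza, Pyne, and Vadhan \cite{HPV21} used it to analyze INW for permutation branching programs. Cohen, Doron, and Goldgraber \cite{CDG26} analyze INW through forward and backward weights, with bounds that depend on the width of the program. A recent preprint announces $\mathbf{L}=\mathbf{BPL}$ \cite{Ope26}; we make no use of that far more general statement.

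The closest earlier work, and the shortest earlier route that we know, is based on singular-value approximation; see Ahmadinejad, Peebles, Pyne, Sidford, and Vadhan \cite{APPSV23} and Chen, Hoza, Lyu, Tal, and Wu \cite{CHLTW23}. On that route one shows that a derandomized product approximates the true product in the singular-value sense, that such approximations can be multiplied, that they can be chained, and that they imply spectral approximation. Lemma \ref{lem:sub} below has a conclusion of the same kind, but it is proved directly in a few lines and needs no intermediate notion of approximation. Our contribution is this argument and the proof built around it. We do not improve the bounds of the papers above.

The other ingredients are borrowed. Separating an expander into its averaging part and an error term comes from \cite{RVW02,RV05}. Walks driven by offsets are Kouck\'y's exploration sequences \cite{Kou02}. Our expander is the Cayley graph of a small-bias set in the style of Alon, Goldreich, H\aa stad, and Peralta \cite{AGHP92} (see also \cite{AR94,RVW02}), and small-bias Cayley graphs were used for derandomized squaring in \cite{MRSV17}. Finally, operator theorists have long known that the values of an analytic family of contractions satisfy Harnack inequalities; see Badea and Suciu \cite{BS15} and the references there. We have not seen this principle applied to derandomization before.

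\section{Preliminaries}
\label{sect:prelims}

\subsection{Spectral Graph Theory}

A multigraph on the vertex set $V$ is described by a symmetric matrix $A$ of nonnegative integers, and $d_v=\sum_u A_{uv}$ is the degree of $v$. Thus a loop adds $1$ to the degree. We assume $d_v\geq 1$ for all $v$, so that $M$ is defined. We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. A \emph{contraction} is a real or complex matrix, possibly rectangular, of norm at most $1$. Products of contractions are contractions.

\begin{definition}
For real square matrices $L$ and $\tilde L$, we write $\tilde L\approx_\epsilon L$ if $|x^T\tilde Lx-x^TLx|\leq\epsilon\cdot x^TLx$ for every real vector $x$.
\end{definition}

For symmetric matrices this is the spectral approximation of Theorem \ref{thm:main}. We also use the notation for asymmetric matrices, where it still refers only to quadratic forms.

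\subsection{Space Bounded Computation}

Space is counted on the work tapes; the input is read-only and the output is write-only. As in \cite{MRSV19}, parallel edges are listed individually in the input, so $d_v\leq N$. The numbers $r$ and $\epsilon$ are written in binary. Logarithms are to base $2$ unless a base is shown.

\subsection{Rotation Maps}

Number the edges at each vertex $v$ by $0,\ldots,d_v-1$ in the order in which they appear in the input. Let $\Omega=\{(v,i):v\in V,\ 0\leq i<d_v\}$ be the set of \emph{half-edges}. The \emph{rotation map} \cite{RVW02} sends a half-edge to the other half of the same edge, and fixes loops. It is a permutation $\Rot$ of $\Omega$. Both $\Rot$ and the degrees can be computed in space $O(\log N)$ by scanning the input.

The matrix of a permutation $\pi$ of $\Omega$ has its ones in the positions $(e,\pi(e))$. A product of such matrices therefore applies the permutations from left to right. Indexed products are written with the index increasing from left to right.

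\section{The Substitution Lemma and an Elementary Expander}
\label{sect:tools}

We begin with the property that relates an expander to the complete graph.

\begin{definition}
A real matrix $H$ is \emph{$\lambda$-close} to a real orthogonal projection $P$ if $HP=PH=P$ and $\|H-P\|\leq\lambda$.
\end{definition}

The next lemma lets us replace any number of occurrences of $P$ by $H$ while paying for the replacement only once.

\begin{lemma}[Substitution]
\label{lem:sub}
Let $H$ be $\lambda$-close to $P$, where $0<\lambda\leq 1/3$. Let $B_0,\ldots,B_q$ be real contractions, of sizes such that
\[
F(X)=B_0XB_1X\cdots XB_q
\]
is a square matrix whenever $X$ has the size of $P$. Then $I-F(H)\approx_{3\lambda}I-F(P)$.
\end{lemma}

\begin{proof}
Let $\Delta=(H-P)/\lambda$, so that $\|\Delta\|\leq 1$ and $P\Delta=\Delta P=0$. For every complex number $z$ with $|z|=1$ and every complex vector $w$,
\[
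\|(P+z\Delta)w\|^2=\|Pw\|^2+\|\Delta(I-P)w\|^2\leq\|Pw\|^2+\|(I-P)w\|^2=\|w\|^2.
\]
So $P+z\Delta$ is a contraction, and hence so is $F(P+z\Delta)$. Fix a real vector $x$, and consider the polynomial
\[
f(z)=x^T\bigl(I-F(P+z\Delta)\bigr)x=\sum_{j=0}^q c_jz^j.
\]
Its coefficients are real, and its real part is nonnegative on the unit circle. That is, $u(\theta)=\sum_j c_j\cos(j\theta)\geq 0$ for all $\theta$. For $j\geq 1$ it follows that
\[
|c_j|=\left|\frac1\pi\int_0^{2\pi}u(\theta)\cos(j\theta)\,d\theta\right|\leq\frac1\pi\int_0^{2\pi}u(\theta)\,d\theta=2c_0.
\]
Therefore $|f(\lambda)-f(0)|\leq 2c_0\lambda/(1-\lambda)\leq 3\lambda f(0)$. This is the claim, since $P+\lambda\Delta=H$.
\end{proof}

The last two steps are the classical derivation of a Harnack inequality from Carath\'eodory's coefficient bound.

Now we describe the expander. For a prime $p$, an integer $h\geq 1$, and $a,b\in\F_p$, let
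\[
g_h(a,b)=(b,ba,\ldots,ba^{h-1})\in\F_p^h.
\]

\begin{lemma}
\label{lem:expander}
Let $H$ and $J$ be the matrices indexed by $\F_p^h$ with entries $H_{s,s'}=\Pr_{a,b}[s'=s+g_h(a,b)]$ and $J_{s,s'}=p^{-h}$, where $a,b\in\F_p$ are uniform and independent. Then $H$ is $\frac{h-1}{p}$-close to the projection $J$.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi\ii/p}$. The characters $s\mapsto\omega^{\langle c,s\rangle}$, for $c\in\F_p^h$, form an orthogonal eigenbasis of both matrices. The eigenvalue of $J$ is $1$ for $c=0$ and $0$ otherwise. Writing $c(a)=c_0+c_1a+\cdots+c_{h-1}a^{h-1}$, the eigenvalue of $H$ is
\[
\E_{a,b}\,\omega^{b\cdot c(a)}=\Pr_a[c(a)=0].
\]
This is $1$ for $c=0$. Otherwise it lies in $[0,(h-1)/p]$, because $c$ has at most $h-1$ roots.
\end{proof}

\section{Main Result}
\label{sect:main}

\begin{namedtheorem}[Theorem \ref{thm:main} (restated)]
Given $G$, $r\geq 0$, and $\epsilon>0$, one can deterministically construct an undirected multigraph $\tilde G$ with normalized Laplacian $\tilde L\approx_\epsilon I-M^r$ in space $\SB$.
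\end{namedtheorem}

If $r=0$ we output one loop at each vertex, and if $r=1$ we output $G$. So assume $r\geq 2$. We also replace $\epsilon$ by the largest power of $2$ that is at most $\min\{\epsilon,1/2\}$, which changes the space bound by at most a constant factor.

\subsection{Algorithm Description and Proof Overview}

Set
\[
k=\lceil\log r\rceil,\qquad \ell=\lceil\log N\rceil,\qquad \lambda=\frac{\epsilon}{6(k+1)}.
\]
Let $p$ be the least prime with $p\geq(\ell+2k)/\lambda$, and let $m=1+\lceil\log_pN\rceil$. Since $p\geq 1/\lambda$ and $m\leq\ell+1$, we have
\begin{equation}
\label{eq:params}
\frac{N}{p^m}\leq\lambda\qquad\text{and}\qquad\frac{m+2k-1}{p}\leq\lambda.
\end{equation}

Write $\Sigma_j=\F_p^{m+2j}$ for $0\leq j\leq k$. We read an element of $\Sigma_0$ as an integer in $\{0,\ldots,p^m-1\}$ written in base $p$, and call it an \emph{offset}. An element of $\Sigma_k$ is a \emph{seed}. A seed $y$ determines one offset $s_t(y)$ for each time $t=\sum_{j<k}t_j2^j$, where $t_j\in\{0,1\}$, by the following rule.
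\begin{quote}
Start with $s=y$. For $j=k-1,\ldots,0$, remove the last two coordinates $(a,b)$ from $s$, and if $t_j=1$, add $g_{m+2j}(a,b)$ to what remains. The final vector is $s_t(y)\in\Sigma_0$.
\end{quote}

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textbf{Algorithm 4.1}\\
Input: $G$, $r$, $\epsilon$\\
Output: the edges of $\tilde G$

\smallskip
For each seed $y\in\Sigma_k$ and each half-edge $(u,i_0)\in\Omega$:
\begin{enumerate}
\item Set $(v,i)=(u,i_0)$.
\item For $t=0,\ldots,r-1$, replace $(v,i)$ by $\Rot\bigl(v,\,(i+s_t(y))\bmod d_v\bigr)$.
\item Output an edge between $u$ and $v$. If $u=v$, output two loops.
\end{enumerate}
}}
\end{center}

We pass from the true walk to the walk in Algorithm 4.1 in $k+1$ stages. The first stage replaces uniformly random edges by independent offsets. Each later stage pairs up consecutive segments of the walk and correlates the random choices within each pair. Every stage is one application of Lemma \ref{lem:sub}.

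\subsection{Proof of Main Result}

The theorem follows from Lemma \ref{lem:approx}, which gives the approximation, and Lemma \ref{lem:space}, which gives the space bound.

\subsubsection{Walking on Half-Edges}

Let $R$ be the matrix of $\Rot$, and let $C$ be the matrix of the permutation $(v,i)\mapsto(v,(i+1)\bmod d_v)$. A step with offset $s$ has matrix $C^sR$. Let $K=\E_{s\in\Sigma_0}C^s$.

Let $Q$ be the $\Omega\times V$ matrix with $Q_{(v,i),v}=d_v^{-1/2}$ and all other entries $0$. Then $Q^TQ=I$, so $Q$ is a contraction and $P=QQ^T$ is an orthogonal projection. For every permutation matrix $\Pi$ on $\Omega$,
\begin{equation}
\label{eq:count}
(Q^T\Pi Q)_{uv}=\frac{\#\{\text{half-edges at $u$ that $\Pi$ sends to a half-edge at $v$}\}}{\sqrt{d_ud_v}}.
\end{equation}
In particular, $Q^TRQ=M$.

\begin{lemma}
\label{lem:offsets}
$I-Q^T(KR)^rQ\approx_{3\lambda}I-M^r$.
\end{lemma}

\begin{proof}
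Both $P$ and $K$ are block diagonal, with one $d_v\times d_v$ block for each vertex $v$. The block of $P$ has all entries $1/d_v$ and the block of $K$ is doubly stochastic, so $KP=PK=P$. Each entry in the block of $K$ is the probability that a uniform offset lies in a given residue class modulo $d_v$, which is within $p^{-m}$ of $1/d_v$. Hence $\|K-P\|\leq\max_vd_v\cdot p^{-m}\leq\lambda$ by \eqref{eq:params}, and $K$ is $\lambda$-close to $P$. Apply Lemma \ref{lem:sub} to $F(X)=Q^T(XR)^rQ$, noting that $F(P)=(Q^TRQ)^r=M^r$.
\end{proof}

\subsubsection{Proof of Spectral Approximation}

For $0\leq j\leq k$, $0\leq t<2^{k-j}$, and $s\in\Sigma_j$, we define a permutation matrix $\Pi_{j,t}(s)$ that performs the $t$th segment of $2^j$ steps. Let $\Pi_{0,t}(s)=C^sR$ for $t<r$, let $\Pi_{0,t}(s)=I$ for $t\geq r$, and let
\begin{equation}
\label{eq:rec}
\Pi_{j+1,t}(s,a,b)=\Pi_{j,2t}(s)\cdot\Pi_{j,2t+1}\bigl(s+g_{m+2j}(a,b)\bigr).
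\end{equation}
Unrolling \eqref{eq:rec} gives $\Pi_{k,0}(y)=\prod_{t<r}\bigl(C^{s_t(y)}R\bigr)$, which is the permutation that Algorithm 4.1 applies on seed $y$. Put
\[
\bar\Pi_{j,t}=\E_{s\in\Sigma_j}\Pi_{j,t}(s)\qquad\text{and}\qquad M_j=Q^T\Bigl(\prod_{t<2^{k-j}}\bar\Pi_{j,t}\Bigr)Q.
\]
Thus $M_0=Q^T(KR)^rQ$ and $M_k=\E_y\,Q^T\Pi_{k,0}(y)Q$.

\begin{lemma}
\label{lem:level}
For $0\leq j<k$, we have $I-M_{j+1}\approx_{3\lambda}I-M_j$.
\end{lemma}

\begin{proof}
For $t<2^{k-j-1}$, let $U_t$ be the block row with blocks $|\Sigma_j|^{-1/2}\,\Pi_{j,2t}(s)$, and let $U'_t$ be the block column with blocks $|\Sigma_j|^{-1/2}\,\Pi_{j,2t+1}(s)$, where $s$ ranges over $\Sigma_j$. Both are contractions, since $U_tU_t^T=(U'_t)^TU'_t=I$. For every matrix $Y$ indexed by $\Sigma_j$,
\[
U_t(Y\otimes I)U'_t=\frac1{|\Sigma_j|}\sum_{s,s'\in\Sigma_j}Y_{s,s'}\,\Pi_{j,2t}(s)\,\Pi_{j,2t+1}(s').
\]
Take $H$ and $J$ from Lemma \ref{lem:expander} with $h=m+2j$. For $Y=J$ the right-hand side is $\bar\Pi_{j,2t}\bar\Pi_{j,2t+1}$, and for $Y=H$ it is $\bar\Pi_{j+1,t}$ by \eqref{eq:rec}. So the expression
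\[
F(X)=Q^T\Bigl(\prod_tU_tXU'_t\Bigr)Q
\]
satisfies $F(J\otimes I)=M_j$ and $F(H\otimes I)=M_{j+1}$. By Lemma \ref{lem:expander} and \eqref{eq:params}, $H$ is $\lambda$-close to $J$, and hence $H\otimes I$ is $\lambda$-close to $J\otimes I$. Now apply Lemma \ref{lem:sub}.
\end{proof}

\begin{lemma}
\label{lem:approx}
The output $\tilde G$ of Algorithm 4.1 has degree matrix $2|\Sigma_k|\cdot D$, and its normalized Laplacian satisfies $\tilde L\approx_\epsilon I-M^r$.
\end{lemma}

\begin{proof}
Each seed permutes the half-edges, so it produces $d_v$ walks that start at $v$ and $d_v$ walks that end at $v$. This gives the degrees. A walk from $u$ to $v$ adds $1$ to each of the entries $(u,v)$ and $(v,u)$ of the output adjacency matrix, so it adds $2$ to the diagonal when $u=v$. By \eqref{eq:count},
\[
\tilde L=I-\tfrac12(M_k+M_k^T),
\]
which has the same quadratic form as $I-M_k$. Lemmas \ref{lem:offsets} and \ref{lem:level} now give, for every real $x$,
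\[
(1-3\lambda)^{k+1}\cdot x^T(I-M^r)x\;\leq\;x^T\tilde Lx\;\leq\;(1+3\lambda)^{k+1}\cdot x^T(I-M^r)x.
\]
Since $3\lambda(k+1)=\epsilon/2$, the two factors lie between $1-\epsilon/2$ and $e^{\epsilon/2}\leq1+\epsilon$.
\end{proof}

\subsubsection{Analysis of Space Complexity}

\begin{lemma}
\label{lem:space}
Algorithm 4.1 runs in space $\SB$.
\end{lemma}

\begin{proof}
The algorithm stores its parameters, two half-edges, the $k$-bit counter $t$, the seed, and one copy of the seed in which $s_t(y)$ is computed in place. The vector $g_h(a,b)$ is generated one coordinate at a time. Finding $p$ by trial division, computing in $\F_p$, reducing an offset modulo $d_v$, and evaluating $\Rot$ all take space $O(\log N+\log p)$. Since $m\log p\leq\log N+2\log p$, the total is
\[
O\bigl(\log N+(m+2k)\log p\bigr)=O(\log N+k\log p).
\]
By Bertrand's postulate, $\log p=O(\log(\ell+2k)+\log(1/\epsilon))$. Finally, the inequality $\log(2+\xi)\leq1+\xi$ for $\xi\geq0$ gives
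\[
k\log(\ell+2k)=k\log k+k\log(2+\ell/k)\leq k\log k+k+\ell.
\]
So the space is $O(\log N+k\log(1/\epsilon)+k\log k)$, where $k=\lceil\log r\rceil$.
\end{proof}

\section{Corollaries}
\label{sect:cors}

The estimate of conductance follows by counting edges of $\tilde G$.

\begin{proof}[Proof of Theorem \ref{thm:conductance}]
For $r=1$ we count edges of $G$ directly, so let $r\geq2$. Let $e_S$ be the indicator vector of $S$, let $\vol(S)=\sum_{v\in S}d_v$, and take $x=D^{1/2}e_S$. Then
\[
x^T(I-M^r)x=\vol(S)-e_S^T(AD^{-1})^rDe_S=\vol(S)\cdot\Phi_r(S).
\]
Let $\kappa$ be the number of edges of $\tilde G$ with exactly one endpoint in $S$. Since $\tilde G$ has degree matrix $2|\Sigma_k|\cdot D$, we have $x^T\tilde Lx=\kappa/(2|\Sigma_k|)$. By Lemma \ref{lem:approx}, the fraction $\kappa/(2|\Sigma_k|\vol(S))$ is within a factor of $1\pm\epsilon$ of $\Phi_r(S)$. We count $\kappa$ as the edges are produced, using $O(\log N+\log|\Sigma_k|)$ further bits, which is within the bound of Lemma \ref{lem:space}.
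\end{proof}

\end{document}
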